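\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,23.7cm}]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newcommand{\etal}{\textsl{et al.}}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm{Pr}}

\title{Excursions Between Landmarks:\\ A Short Proof of the $\widetilde O(n^2)$ Time-Space Trade-off\\ for Undirected $s$-$t$ Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Kosowski's theorem (2012) that $s$-$t$ connectivity in an undirected graph with $n$ nodes and $m$ edges can be decided in space $S$ and time $\tO(\max\{n^2/S,m\})$, for every $S\geq c\log n$, with one-sided error at most $1/n$.

Like its predecessors, our algorithm links random landmark nodes by random walks. We stop each walk as soon as it reaches a landmark, instead of prescribing its length. The cost of these walks is then given by Kac's formula, and their chance of making progress is controlled by the resistance of a single shortest path. No estimates for short random walks are needed, and the input graph is not transformed. As a by-product, the trade-off holds for unsorted adjacency arrays, without the reverse look-ups of the original algorithm.
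\end{abstract}

\section{Introduction}

An instance of \emph{undirected $s$-$t$ connectivity} (USTCON) consists of a graph $G=(V,E)$, with $n$ nodes and $m$ edges, and two nodes $s,t\in V$. One has to decide whether some path joins $s$ to $t$. Graph search does this in linear time with $\tO(n)$ bits of memory, while the random walk of Aleliunas \etal~\cite{AKLLR} needs only $O(\log n)$ bits but takes $O(nm)$ steps.

Broder \etal~\cite{BKRU} gave randomized algorithms for the intermediate values of the space bound $S$, with running time $T=\tO(m^2/S)$. The time was lowered to $\tO(m^{1.5}n^{0.5}/S)$ by Barnes and Feige~\cite{BF}, to $\tO(mn/S)$ by Feige~\cite{F}, and to $\tO(\max\{n^2/S,m\})$ by Kosowski~\cite[Theorem~1]{K}. Each of these algorithms stores a random set of nodes, called \emph{landmarks}, and looks for connections among them using short random walks.

This paper gives a simpler proof of Kosowski's theorem, for the whole range of $S$ and with the same error bound. The argument consists of two short lemmas, both proved here from first principles, and a count of merges. Throughout, \emph{one-sided error $\varepsilon$} means that the answer ``connected'' is never given wrongly, and is given with probability at least $1-\varepsilon$ when an $s$-$t$ path exists.

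\subsection{Related work}

The closest work is Kosowski's own proof~\cite{K}, the only earlier proof of the theorem known to us. It uses the Metropolis-Hastings walk with uniform stationary distribution, whose hitting times Nonaka \etal~\cite{NOSY} had shown to be $O(n^2)$. First, it bounds the number of returns of a short walk to its starting node, in terms of the length of the walk and the maximum degree. From this it derives two hitting estimates, one for arcs and one for nodes, and then a covering property of random landmarks. A lemma imported from~\cite{BKRU} turns that property into connectivity of the landmarks, with a separate argument for small components. Lastly, nodes of high degree are split into paths, and the algorithm is simulated on the resulting graph. None of these steps occurs below.

We do reuse several ideas. Random landmarks, merged in rounds with a disjoint-set structure, are the framework of Broder \etal~\cite{BKRU}, and the merges are counted as in Bor\r{u}vka's spanning tree algorithm. Bounding the sum of degrees along a shortest path is a standard device, used in~\cite{NOSY,K} (see also~\cite{AF}). Our walk comes from a closing remark of Kosowski~\cite[Proposition~2]{K}, who considers the potential $\deg(v)/d+1$, with $d$ the average degree, in order to improve commute times. That walk plays no part in his trade-off. We replace $d$ by a parameter that depends on the available space.

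Walks stopped at a random set of terminals are used by Durfee \etal~\cite{DGGP} to sample Schur complements; there, their lengths are controlled by the short-walk estimates of~\cite{BF}. Fung and Harvey~\cite{FH} use effective conductances to analyze a contraction process driven by random walks. Recently, Aryanfard \etal~\cite{AHKNV} applied landmarks, Metropolis walks and effective resistances to connectivity under edge insertions in bounded space. They process $m$ insertions in total time $\tO(mn/S)$, and refer to~\cite{K} for the static bound considered here.

\subsection{Overview of the paper}

Suppose that there is room for $p$ landmarks, and let $k\approx\frac np\log n$. In one \emph{round} of our algorithm, every landmark $a$ sends out $\deg(a)+k$ walks, each of which stops on reaching a landmark (possibly $a$ itself). The analysis rests on two facts.
\begin{itemize}
\item A round takes at most $2m+kn$ steps in expectation, wherever the landmarks are. Moreover, if a set of landmarks is joined to another landmark by a path of constant resistance, then with constant probability one of its walks ends outside the set (Section~\ref{sec:walk}).
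\item For randomly placed landmarks, the required paths exist with high probability, and have resistance at most $10$ (Section~\ref{sec:landmarks}).
\end{itemize}
Hence $O(\log n)$ rounds suffice, as we show in Section~\ref{sec:rounds}. Section~\ref{sec:remarks} contains two remarks. Pseudocode is given in Appendix~A, and the two lemmas are proved in Appendix~B.

\subsection{Notation and model}

As in~\cite{K}, the graph $G$ is simple, may be disconnected, and satisfies $m=\Omega(n)$. We take $V=\{1,\ldots,n\}$ with $n\geq2$, write $\Gamma(v)$ for the set of neighbors of $v$, and put $\ell=\lceil\log_2n\rceil$. Paths have no repeated nodes.

We work in the RAM model with read-only input, and measure space in bits. The algorithm uses three primitives, all of them also used in~\cite{K}: reading $\deg(v)$, reading the $i$-th neighbor of $v$, and drawing a uniform integer from a range of size polynomial in $n$. Each takes $\tO(1)$ time and $O(\log n)$ space, where $\tO$ hides factors polynomial in $\log n$.

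For a walk $X_0,X_1,\ldots$ with $X_0=v$, probability and expectation are denoted by $\Pr_v$ and $\E_v$. For $L\subseteq V$, we let $T_L=\min\{j\geq1:X_j\in L\}$.

\section{Preliminaries: Excursions of a Metropolis-Hastings Walk}\label{sec:walk}

Fix an integer $k\geq1$. Give each node $v$ and each edge $\{u,v\}$ the weights
$$
f(v)=\deg(v)+k,\qquad
w(u,v)=\min\left\{\frac{f(u)}{\deg(u)},\frac{f(v)}{\deg(v)}\right\}=1+\frac{k}{\max\{\deg(u),\deg(v)\}},
$$
and let $W=\sum_{v\in V}f(v)=2m+kn$. Our walk moves from $v$ to each neighbor $u$ with probability $w(u,v)/f(v)$, and stays at $v$ with the remaining probability. A step is simulated in $\tO(1)$ time by the Metropolis rule~\cite{M}: propose a uniform neighbor $u$, if there is one, and accept it with probability $w(u,v)\deg(v)/f(v)\leq1$.

The \emph{resistance} of an edge is $1/w(u,v)$, and the resistance $\rho(P)$ of a path $P$ is the sum of the resistances of its edges. The two terms of $w$ give two bounds:
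\begin{equation}\label{eq:edge}
\frac1{w(u,v)}\leq1
\qquad\text{and}\qquad
\frac1{w(u,v)}\leq\frac{\deg(u)+\deg(v)}k.
\end{equation}

\begin{definition}
Given $L\subseteq V$, an \emph{excursion} from $a\in L$ is a walk started at $a$ and stopped at time $T_L$.
\end{definition}

The next lemma is all that we need to know about the walk. If $f(a)$ excursions are made from each $a\in L$, its first claim bounds their expected total length. Its second claim bounds the expected number of them that start in a set $A$ and end outside it.

\begin{lemma}\label{lem:exc}
Let $L\subseteq V$ be nonempty.
\begin{enumerate}
\item[(i)] We have $\displaystyle\sum_{a\in L}f(a)\,\E_aT_L\leq W$.
\item[(ii)] If $A\subseteq L$, and $P$ is a path from a node of $A$ to a node of $L\setminus A$, then
$$
\sum_{a\in A}f(a)\,\Pr_a[X_{T_L}\notin A]\geq\frac1{\rho(P)}.
$$
\end{enumerate}
\end{lemma}

Both claims are classical: $(i)$ is Kac's return-time formula~\cite{Kac}, and $(ii)$ says that the effective resistance between two sets is at most the resistance of a path joining them~\cite{DS,AF}. Appendix~B derives each of them by conditioning on the first step.

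\section{The time-space trade-off}\label{sec:main}

Let $p$ be an integer with $1\leq p\leq n$, and set $k=3\ell\lceil n/p\rceil$. The set $L$ of landmarks consists of $s$, $t$, and the outcomes of $p$ independent uniform draws from $V$.

\subsection{Placing the landmarks}\label{sec:landmarks}

Our requirement on the landmarks concerns only paths in the graph.

\begin{property}\label{prop:linked}
The set $L$ is \emph{well linked} if, for every connected component $H$ of $G$ and every nonempty $A\subsetneq L\cap V(H)$, some path of resistance at most $10$ leads from $A$ to $L\setminus A$.
\end{property}

\begin{lemma}\label{lem:linked}
The set $L$ is well linked with probability at least $1-\frac1{2n}$.
\end{lemma}

The proof takes a shortest path from $A$ to $L\setminus A$. Apart from the two nodes at either end, no node of this path is adjacent to a landmark. The middle of the path therefore has fewer than $k$ neighbors, and so has degree sum below $3k$. The first bound in~\eqref{eq:edge} handles the ends of the path, and the second handles its middle.

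\subsection{Merging the landmarks}\label{sec:rounds}

The algorithm keeps a partition of $L$ into \emph{classes}, initially singletons, and performs $132\ell$ rounds. In a round, it makes $f(a)$ independent excursions from each $a\in L$, one after another. After each excursion it merges the classes of the two endpoints. A round is cut off if it is about to exceed $22W$ steps in total. At the end, the algorithm answers ``connected'' exactly when $s$ and $t$ are in the same class.

A class never contains nodes of two different components, so this answer is never given wrongly. Suppose now that $s$ and $t$ lie in the same component $H$, and fix a well linked set $L$.

Consider a round which begins with $q\geq2$ classes in $H$, and let $A$ be one of them. Imagine that the round is run to completion, with no cut-off. By Property~\ref{prop:linked} and Lemma~\ref{lem:exc}$(ii)$, the probability that every excursion from $A$ ends in $A$ is
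$$
\prod_{a\in A}\bigl(1-\Pr_a[X_{T_L}\notin A]\bigr)^{f(a)}
\leq\exp\Bigl(-\sum_{a\in A}f(a)\,\Pr_a[X_{T_L}\notin A]\Bigr)
\leq e^{-1/10}\leq\frac{10}{11}.
$$
By Lemma~\ref{lem:exc}$(i)$ and Markov's inequality, the complete round exceeds $22W$ steps with probability at most $\frac1{22}$. Thus the actual round merges $A$ with another class with probability at least $1-\frac{10}{11}-\frac1{22}=\frac1{22}$.

If $y$ of the $q$ classes take part in merges, the number of classes falls by at least $y/2$. Its expected decrease is therefore at least $q/44$. Let $Z_j+1$ be the number of classes in $H$ after $j$ rounds. We have shown that $\E[Z_{j+1}\mid Z_j]\leq(1-\frac1{44})Z_j$ when $Z_j\geq1$, and this is trivial when $Z_j=0$. Since $Z_0<n$,
$$
\Pr[Z_{132\ell}\geq1]\leq\E Z_{132\ell}\leq ne^{-3\ell}\leq\frac1{n^2}\leq\frac1{2n}.
$$
If $Z_{132\ell}=0$, then $s$ and $t$ are in the same class. Adding the failure probability from Lemma~\ref{lem:linked}, we see that the algorithm errs with probability at most $\frac1n$.

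It remains to count resources. On every execution, the number of steps is at most
\begin{equation}\label{eq:steps}
132\ell\cdot22W=O\Bigl(m\log n+\frac{n^2}p\log^2n\Bigr).
\end{equation}
We keep $L$ in a sorted array and the classes in a disjoint-set forest with union by size. Each step then costs $\tO(1)$ time, including the test for membership in $L$ and a possible merge. Sampling $L$ and computing $W$ take $\tO(n)$ time. The memory holds $O(p)$ integers of $O(\log n)$ bits, hence at most $cp\log n$ bits for some constant $c$. Given $S\geq c\log n$, choose $p=\min\{n,\lfloor S/(c\log n)\rfloor\}$. Then $n^2/p=\tO(n^2/S+n)$, and $n=O(m)$. This proves the theorem.

\begin{theorem}[Kosowski~\cite{K}]\label{thm:main}
There is a constant $c>0$, depending only on the model, such that for every $S\geq c\log n$, USTCON can be decided in space $S$ and time $\tO(\max\{\frac{n^2}S,m\})$ with one-sided error at most $\frac1n$.\qed
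\end{theorem}

\section{Remarks}\label{sec:remarks}

\paragraph{Access to the graph.}
When the algorithm of~\cite{K} crosses an edge from $v$ to $u$, it must find the position of $v$ in the adjacency list of $u$, to learn which copy of the split node $u$ it has entered. This reverse look-up is part of the model of~\cite{K}, but it is not available in the adjacency-list model of Aryanfard \etal~\cite{AHKNV}, who note that Kosowski's bound assumes stronger access to the graph. Our algorithm reads only degrees and neighbors. Theorem~\ref{thm:main} thus holds in the weaker model too, with the neighbors of each node listed in any order.

\paragraph{Logarithmic factors.}
The simplification costs nothing in the factors hidden by $\tO$. With $p$ landmarks, the parameters of~\cite{K} give a bound of $O((m+n^2/p)\log^3n)$ on the number of steps, and~\eqref{eq:steps} is smaller by at least a factor of order $\log n$. We have not optimized the constants.

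\section*{Appendix A: Implementation}

The algorithm of Section~\ref{sec:main} is written out below.

\begin{tabbing}
\hspace*{6mm}\=\hspace*{6mm}\=\hspace*{6mm}\=\hspace*{6mm}\=\kill
\textbf{procedure} connected$(s,t,p)$ \{\\
\> $\ell\gets\lceil\log_2n\rceil$;\quad $k\gets3\ell\lceil n/p\rceil$;\quad $W\gets2m+kn$;\\
\> $L\gets\{s,t\}\cup\{p\text{ independent uniform nodes}\}$, each landmark in its own class;\\
\> \textbf{repeat} $132\ell$ times \{\quad // \emph{one round}\\
\>\> $\mathit{budget}\gets22W$;\\
\>\> \textbf{for} $a\in L$ \textbf{repeat} $\deg(a)+k$ times \{\quad // \emph{one excursion}\\
\>\>\> $v\gets a$;\\
\>\>\> \textbf{do} \{\\
\>\>\>\> \textbf{if} $\mathit{budget}=0$ \textbf{then} end the current round;\\
\>\>\>\> $v\gets\text{step}(v)$;\quad $\mathit{budget}\gets\mathit{budget}-1$;\\
\>\>\> \} \textbf{until} $v\in L$;\\
\>\>\> merge the classes of $a$ and $v$;\\
\>\> \}\\
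\> \}\\
\> \textbf{return} whether $s$ and $t$ are in the same class;\\
\}\\[2mm]
\textbf{function} step$(v)$ \{\\
\> \textbf{if} $\deg(v)=0$ \textbf{then return} $v$;\\
\> $u\gets$ a uniform element of $\Gamma(v)$;\\
\> \textbf{return} $u$ with probability $w(u,v)\deg(v)/f(v)$, and $v$ otherwise;\\
\}
\end{tabbing}

\section*{Appendix B: Proofs of the lemmas}

\subsection*{Proof of Lemma~\ref{lem:exc}}

Discard the components of $G$ that contain no node of $L$. This affects no excursion and can only decrease $W$. On each remaining component the walk is a finite irreducible Markov chain, so $\E_vT_L<\infty$ for all $v$. For $g:V\to\mathbb R$, put
$$
Dg(v)=f(v)\bigl(g(v)-\E_v\,g(X_1)\bigr)=\sum_{u\in\Gamma(v)}w(u,v)\bigl(g(v)-g(u)\bigr).
$$
Pairing the two terms that belong to each edge gives
\begin{equation}\label{eq:pair}
\sum_{v\in V}Dg(v)=0,
\qquad
\sum_{v\in V}g(v)\,Dg(v)=\sum_{\{u,v\}\in E}w(u,v)\bigl(g(u)-g(v)\bigr)^2.
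\end{equation}

\medskip\noindent
\emph{Claim} $(i)$: Let $g=0$ on $L$, and $g(v)=\E_vT_L$ for $v\notin L$. Conditioning on the first step gives $\E_vT_L=1+\E_v\,g(X_1)$ for every $v\in V$. Hence $Dg(v)=f(v)$ for $v\notin L$, and $Dg(a)=f(a)-f(a)\,\E_aT_L$ for $a\in L$. The first identity in~\eqref{eq:pair} now reads
$$
\sum_{a\in L}f(a)\,\E_aT_L=\sum_{v\in V}f(v)\leq W.
$$

\medskip\noindent
\emph{Claim} $(ii)$: Let $g=1$ on $A$, $g=0$ on $L\setminus A$, and $g(v)=\Pr_v[X_{T_L}\in A]$ for $v\notin L$. Conditioning on the first step gives $\Pr_v[X_{T_L}\in A]=\E_v\,g(X_1)$ for every $v\in V$. Hence $Dg(v)=0$ for $v\notin L$, and $Dg(a)=f(a)\,\Pr_a[X_{T_L}\notin A]$ for $a\in A$. By the second identity in~\eqref{eq:pair} and the Cauchy--Schwarz inequality on the edges of $P$,
$$
\sum_{a\in A}f(a)\,\Pr_a[X_{T_L}\notin A]
=\sum_{\{u,v\}\in E}w(u,v)\bigl(g(u)-g(v)\bigr)^2
\geq\frac1{\rho(P)}\Bigl(\sum_{\{u,v\}\in P}|g(u)-g(v)|\Bigr)^2.
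$$
The last sum is at least $1$, since $g$ goes from $1$ to $0$ along $P$.\qed

\subsection*{Proof of Lemma~\ref{lem:linked}}

Before drawing $L$, fix a shortest path $P_{ab}=(v_0,\ldots,v_d)$ for each unordered pair $\{a,b\}$ of distinct nodes lying in a common component. Call the nodes $v_i$ with $2\leq i\leq d-2$ its \emph{middle} nodes (there are none if $d\leq3$), and let $N_{ab}$ be the union of their neighborhoods. A fixed set of at least $k$ nodes is missed by $L$ with probability at most $e^{-kp/n}\leq n^{-3}$, and there are fewer than $n^2/2$ pairs. So, with probability at least $1-\frac1{2n}$, every set $N_{ab}$ of size at least $k$ contains a landmark. We show that $L$ is well linked whenever this happens.

Let $A$ be as in Property~\ref{prop:linked}. Choose $a\in A$ and $b\in L\setminus A$ whose distance $d$ in $G$, counted in edges, is as small as possible; it is finite by the assumption on $A$. Every $x\in N_{ab}$ is within distance $d-1$ of both $a$ and $b$. If $x$ were a landmark, then either $(x,b)$ or $(a,x)$ would be a closer pair, according to whether $x\in A$ or not. Hence $N_{ab}$ contains no landmark, and $|N_{ab}|<k$.

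If a node is adjacent to both $v_i$ and $v_j$, then $|i-j|\leq2$, because $P_{ab}$ is a shortest path. Each node of $N_{ab}$ is thus adjacent to at most three middle nodes, so
$$
\sum_{2\leq i\leq d-2}\deg(v_i)\leq3|N_{ab}|<3k.
$$
At most four edges of $P_{ab}$ have an endpoint which is not a middle node. Applying the first bound in~\eqref{eq:edge} to these edges, and the second bound to all the others, we get
$$
\rho(P_{ab})\leq4+\frac2k\sum_{2\leq i\leq d-2}\deg(v_i)\leq10,
$$
as required.\qed

\end{document}
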